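\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Nearly Tight Bound for Unique Decompositions\\ of Random Separable States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, with high probability, a mixture of up to $c\,d^{2N-1}/(N\log N)$ random pure product states on $(\C^d)^{\otimes N}$ has no other decomposition into pure product states. Here $c>0$ is a universal constant. For all $d$ and $N$ this matches the parameter count within a factor $O(\log N)$, whereas earlier criteria for generic product states stop below $d^N$. In particular, for two parties the uniqueness threshold has order $d^3$.
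\end{abstract}

\section{Introduction}

\subsection{Background}

When does a separable quantum state determine the product states that were mixed to prepare it? Consider $N\ge2$ parties, each of dimension $d\ge 2$, and let $D=d^N$. Let $X$ be the product of $N$ copies of the projective space of $\C^d$. A point $x\in X$, represented by unit vectors $x_1,\dots,x_N$, defines the pure product state
\[
\sigma(x)=x_1x_1^*\otimes\cdots\otimes x_Nx_N^* .
\]
The convex hull of these matrices is the set $\Sep$ of (fully) separable states. A \emph{decomposition} of $\rho\in\Sep$ is a finitely supported probability measure on $X$ under which $\sigma(x)$ has mean $\rho$. A mixture $\sum_{i=1}^k w_i\sigma(x^{(i)})$ of distinct product states with positive weights has a unique decomposition exactly when these states are the vertices of a face of $\Sep$ that is a simplex.

Alfsen and Shultz~\cite{AS10} proved that short generic mixtures have unique decompositions. Their theorem and the subsequent search for simplicial faces~\cite{HK14a,HK14b,CD15,Kye18} leave open how far this phenomenon extends.

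\begin{problem}
For how large a value of $k$ does a mixture of $k$ typical pure product states have a unique decomposition?
\end{problem}

We take ``typical'' to mean independent and uniformly distributed in $X$. A weighted product state has $2N(d-1)+1$ real parameters and a Hermitian matrix has $D^2$. So uniqueness cannot persist beyond $k=D^2/(2N(d-1)+1)$.

\paragraph{Motivation from Entanglement Theory}
A mixed state always has infinitely many decompositions into arbitrary pure states, so uniqueness is purely an effect of the product constraint. It is tied to entanglement detection by duality. Call a Hermitian matrix $W$ a \emph{witness} if $\tr(W\sigma(x))\ge 0$ for all $x\in X$. Exposed faces of $\Sep$ correspond to zero sets of witnesses. Our problem is therefore closely related to asking how many zeros of a witness can be prescribed at typical locations. The range $k\ge D$ is of particular interest. There the mixture and all of its partial transposes have full rank, so the positive partial transpose test cannot even tell that it lies on the boundary of $\Sep$. Boundary states of this kind are studied in~\cite{CD15,Kye18}.

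\paragraph{Prior Work on Unique Decompositions}
For two parties, the result of~\cite{AS10} covers $k\le d$. Ha and Kye~\cite{HK14a,HK14b} use the range of the mixture: the decomposition is unique if the $k$ product vectors are linearly independent and their span contains no further product vector. By the classical trisecant lemma, this holds generically for $k\le D-N(d-1)-1$. Chen and {\DJ}okovi\'c~\cite{CD15} also study faces defined by subspaces. Arguments based on the range of the state, or of its partial transposes, give nothing for generic points once $k\ge D$. Some special configurations with more than $D$ points are known to span simplicial faces, such as ten points for two qutrits~\cite{HK14a} and for three qubits~\cite{Kye18}. For typical points in large dimension, we know of no earlier result that passes $k=D$. This left a gap between $d^2$ and $d^3$ for two parties, and between $2^N$ and $4^N/N$ for $N$ qubits.

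\subsection{Our Result and Techniques}

\paragraph{Main Result}
We show that uniqueness persists almost up to the parameter count.

\begin{theorem}[Main Result]\label{thm:main}
There is a universal constant $c>0$ with the following property. Let $d,N\ge2$, let $D=d^N$, and let $x^{(1)},\dots,x^{(k)}$ be independent uniform points of $X$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $k\le cD^2/(dN\log N)$. With probability $1-D^{-\omega(1)}$, the states $\sigma(x^{(i)})$ are linearly independent and some witness vanishes exactly at $x^{(1)},\dots,x^{(k)}$. In that case their convex hull is a simplex and an exposed face of $\Sep$, and each of its points has a unique decomposition.
\item Suppose that $k>D^2/(2N(d-1)+1)$. Almost surely, every mixture of the $\sigma(x^{(i)})$ with positive weights has more than one decomposition.
\end{enumerate}
\end{theorem}

The exponent $\omega(1)$ tends to infinity with $D$, whether $d$ grows, $N$ grows, or both. Part (ii) is the usual parameter count, included for comparison. The theorem determines the threshold to be $\Theta(d^{2N-1})$ for every fixed $N$. For $N$ qubits, it places the threshold between $\Omega(4^N/(N\log N))$ and $4^N/(2N+1)$. We do not know whether the factor $\log N$ is necessary, and we do not determine the leading constant.

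\paragraph{Overview of Techniques}
Our witness is a perturbation of the identity. As a function on $X$ it equals $1-Z$, where $Z$ should be $1$ at the data points and smaller elsewhere. We make a linear change of coordinates under which a random product state becomes an isotropic unit vector $\phi(x)$. We then take $Z$ to be the vector of least norm for which $x\mapsto\ip{Z}{\phi(x)}$ has prescribed values and zero gradient at all data points. To have some randomness that is independent of the points, we sample $2k$ points, prescribe random values $\eps_i=\pm1$, and keep the points with value $+1$.

The first approximation to $Z$ is $\sum_i\eps_i\phi(x^{(i)})$. This sum of independent terms can be handled by a cover argument that separates heavy and light summands. The difficulty is the remainder, which involves the inverse of the linear system. Most equations of that system concern gradients. Estimating their effect through an operator norm loses a factor of about $dN$ in $k$, which for two parties erases the entire gain over earlier work.

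We avoid this loss by studying only the effect of deleting one data point. Integrating by parts in the signs, we bound a smoothed probability that the remainder is large by half of the same quantity with one point fewer, plus a negligible error. The only distributional estimates needed concern one random point and one fixed vector. We prove them with constants independent of $N$, which makes the theorem uniform in the number of parties.

\paragraph{Related Techniques}
Kane and Diakonikolas~\cite{KD22} fit ellipsoids to Gaussian points by combining an identity perturbation, a right-hand side independent of the linear system, and a cover argument with heavy and light coordinates. We use all three devices. Certificates that interpolate signs with vanishing derivative come from super-resolution~\cite{CF14}. They were used with random signs in~\cite{TBSR13} and for tensor decomposition in~\cite{LPST22}. Comparing Gibbs weights before and after deleting a point is the cavity method of spin glass theory; see~\cite{Tal11}.

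\section{Preliminaries}\label{sec:prelims}

{\bf Notation.} We write $|\cdot|$ for Euclidean norms and $\|\cdot\|$ for operator norms. For a random variable, $\|\cdot\|_q$ is the $L^q$ norm. The letter $C$ denotes universal constants that may change from line to line. Set
\[
r=2N(d-1)+1,\qquad p=dN\log N,\qquad \beta=\frac{1}{p\log^3 D}.
\]
Then $r\le3p$ and $p\le D^2$, and $p/\log D\to\infty$ as $D\to\infty$. We always assume that $D$ is large in terms of the constants already fixed.

A quantity is \emph{negligible} if it is $O(D^{-K})$ for every fixed $K$, uniformly in $d$, $N$ and the indices and vectors involved. An event holds \emph{with overwhelming probability} if its complement has negligible probability. Note that $e^{-\Omega(p)}$ is negligible, and so is a sum of $D^{O(1)}$ negligible terms.

\medskip\noindent{\bf Isotropic coordinates.}
Let $V_1$ and $V=V_1^{\otimes N}$ be the real spaces of Hermitian matrices of sizes $d$ and $D$, with the trace inner product. For a unit vector $a\in\C^d$ and for $x\in X$, define
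\[
\phi_1(a)=\sqrt{\frac{d+1}{d}}\Big(aa^*-\frac{\Id}{d}\Big)+\frac{\Id}{d^{3/2}},
\qquad
\phi(x)=\phi_1(x_1)\otimes\cdots\otimes\phi_1(x_N).
\]
Then $\phi(x)=\mathcal L\sigma(x)$ for an invertible linear map $\mathcal L$ of $V$, and
\begin{equation}\label{eq:kernel}
\kappa(x,y):=\ip{\phi(x)}{\phi(y)}=\prod_{s=1}^N\frac{(d+1)|x_s^*y_s|^2-1}{d}.
\end{equation}
In particular $|\phi(x)|=1$. We view each $f\in V$ as the function $f(x)=\ip{f}{\phi(x)}$ on $X$, with supremum norm $\|f\|_\infty\le|f|$.

The matrices $(va^*+av^*)/\sqrt2$ with $v^*a=0$ form a subspace $U_a\subset V_1$ of dimension $2(d-1)$, orthogonal to $\phi_1(a)$. Fix orthonormal bases of these subspaces, measurably in $a$. Replacing one factor $\phi_1(x_s)$ of $\phi(x)$ by a basis vector of $U_{x_s}$ produces $r-1$ orthonormal vectors in total. Let $\hat T_x$ be the matrix with these columns, and let $T_x=(\phi(x),\hat T_x)$. Thus $T_x:\R^r\to V$ is an isometry, and $T_x^\top f$ lists the value and the rescaled gradient of $f$ at $x$. For $u\in V$, put
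\[
h_u(x)=|T_x^\top u| .
\]

\begin{lemma}\label{lem:one}
There is a universal $c_0\in(0,1)$ such that the following hold for uniform $x\in X$ and every $u\in V$ with $|u|\le1$.
\begin{enumerate}[label=(\alph*)]
\item $\E\ip{u}{\phi(x)}^2=|u|^2/D^2$ and $\E h_u(x)^2\le 2r|u|^2/D^2$.
\item $\Pr[h_u(x)>\beta]$ is negligible.
\item $\E\exp\big(16c_0\,p\,h_u(x)^{2/3}\big)\le C$.
\item Fix a constant $\gamma>0$. For any $y\in X$ and any set of at least $N/5$ parties, the product in \eqref{eq:kernel} over these parties has absolute value at most $\gamma$ with overwhelming probability.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ be a uniform unit vector in $\C^d$. The component of $\phi_1(a)$ along $\Id/\sqrt d$ is $1/d$. Its traceless part has mean zero and squared norm $1-1/d^2$. Unitary conjugation acts irreducibly on traceless Hermitian matrices, so $\phi_1(a)$ has second moment matrix $\Id/d^2$. For the same reason, the projection $\Pi_a$ onto $U_a$ satisfies $\|\E\Pi_a\|=2(d-1)/(d^2-1)\le 4(d-1)/d^2$. Taking tensor products gives (a).

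For $q\ge2$, let $b_q$ and $b_q'$ be the suprema over unit $v\in V_1$ of the $L^q$ norms of $\ip{v}{\phi_1(a)}$ and $|\Pi_av|$, respectively. Both are at most $1$. We claim that
\begin{equation}\label{eq:local}
b_q\le Cq/d,\qquad b_q'\le C\sqrt{q/d},\qquad b_q^q\le(8d/q)^{d-1}.
\end{equation}
We may take $v$ diagonal. Let $v^\circ$ be its traceless part and let $g$ be a standard complex Gaussian vector. The length and direction of $g$ are independent, so Jensen's inequality gives
\[
d\,\|a^*v^\circ a\|_q\le\Big\|\sum_j v^\circ_{jj}(|g_j|^2-1)\Big\|_q\le Cq ,
\]
where the last step is the usual bound for sums of independent subexponential variables. As $|\tr\, v|\le\sqrt d$, the first estimate follows. The second follows from $|\Pi_av|^2\le2\sum_jv_{jj}^2|a_j|^2$ and the triangle inequality in $L^{q/2}$.

For the third, suppose that $\ip{v}{\phi_1(a)}$ and $\ip{v}{\phi_1(a')}$ are both at least $1-t$. Then
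\[
2(1-|a^*a'|^2)\le|\phi_1(a)-\phi_1(a')|^2\le8t .
\]
For fixed $a'$, this has probability at most $(4t)^{d-1}$. Hence $\Pr[|\ip{v}{\phi_1(a)}|\ge e^{-t}]\le2(4t)^{d-1}$. Integrating against $qe^{-qt}\,dt$ gives $b_q^q\le2(4/q)^{d-1}(d-1)!$, which proves \eqref{eq:local}.

The quantity $b_q^q$ is nonincreasing in $q$. Using the first estimate for large $d$ and the third for the remaining $d$, we obtain:
\begin{equation}\label{eq:anyK}
\text{for every $K$ there is $q$ such that $b_q^q\le d^{-K}$ for all $d\ge2$.}
\end{equation}

These estimates tensorize. Suppose that a random linear map $A$ satisfies $\big\||Av|\big\|_q\le b|v|$ for all $v$. By the triangle inequality in $L^{q/2}$, so does $A\otimes\Id$. Applying this to one party at a time, the product in (d) has $q$-th absolute moment at most $b_q^{qN/5}$. So (d) follows from \eqref{eq:anyK}. Applying it to each of the $N+1$ blocks of $T_x^\top u$ gives, for a universal $C_0$,
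\begin{equation}\label{eq:hq}
\|h_u\|_q\le\sqrt{N+1}\;b_q^{N-1}\max(b_q,b_q'),
\qquad\text{and hence}\qquad
\|h_u\|_q\le(C_0q/d)^{N-1/2}.
\end{equation}

To prove (b), fix $K\ge1$ and first take $q=10K$. If $d$ exceeds some $d_0(K)$, then $C_0q/d\le d^{-0.9}$. Since $N\ge 2$, this gives
\[
\|h_u\|_q/\beta\le d^{1.45-0.9N}\,N\log N\log^3D\le D^{-0.1},
\]
so $\Pr[h_u>\beta]\le D^{-K}$. If $d\le d_0(K)$, choose $q$ instead so that $b_q^q\le d^{-4K}$. Then $\Pr[h_u>\beta]\le(\sqrt{N+1}/\beta)^qD^{-2K}$, and the first factor is polylogarithmic in $D$.

Since $h_u\le1$, part (c) will follow from the tail bound
\begin{equation}\label{eq:tail}
\Pr[h_u>t]\le C\exp(-p\,t^{2/3}/C),\qquad 0<t\le1 .
\end{equation}
With $q=d\,t^{1/(N-1/2)}/(eC_0)$, the second estimate in \eqref{eq:hq} gives $\Pr[h_u>t]\le e^{2-q}$; this is trivial if $q<2$. That proves \eqref{eq:tail} for $N$ up to any universal constant. It also proves \eqref{eq:tail} for large $N$ when $t\le e^{-\sqrt N}$, because then $t^{1/(N-1/2)}\ge t^{2/5}\ge t^{2/3}N\log N$. In the remaining case, take $q=8d\sqrt N$. The first estimate in \eqref{eq:hq} and the third in \eqref{eq:local} give
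\[
\Pr[h_u>t]\le\big(\sqrt{N+1}\,e^{\sqrt N}\big)^q N^{-(d-1)(N-1)/2}\le e^{16dN-p/8}\le e^{-p/16}. \qedhere
\]
\end{proof}

We will use three standard facts. The unit sphere of $\R^n$ has a $\mu$-net of size at most $(1+2/\mu)^n$. Next, Bernstein's inequality states that a finite trigonometric sum $f$ on $\R$ with frequencies in $[-\Omega,\Omega]$ satisfies $\sup|f'|\le\Omega\sup|f|$. The third is the following.

\begin{fact}[Freedman's inequality~\cite{Fre75}]\label{fact:freedman}
Let $M_1,\dots,M_n$ be martingale differences for a filtration $(\mathcal F_j)$. For $t,R,v>0$,
\[
\Pr\Big[\Big|\sum_jM_j\Big|\ge t,\ \max_j|M_j|\le R,\ \sum_j\E[M_j^2\mid\mathcal F_{j-1}]\le v\Big]\le2\exp\Big(-\frac{t^2}{2(v+Rt)}\Big).
\]
\end{fact}

\section{Proof of Main Result}

Section~\ref{sec:structure} defines the interpolant and reduces the theorem to a bound on it. Section~\ref{sec:norm} shows that the interpolant exists. Section~\ref{sec:bounds} controls it on a finite set of test vectors, and Section~\ref{sec:cover} passes from a finite set to all of $X$.

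\subsection{Proof Structure}\label{sec:structure}

Let $x^{(1)},\dots,x^{(m)}$ be independent uniform points of $X$, and let $\eps_1,\dots,\eps_m$ be uniform signs, independent of each other and of the points. Throughout we assume that
\[
m\le c_1D^2/p ,
\]
where $c_1>0$ is a small constant that will be chosen last. Write $T_i$, $\hat T_i$ and $\phi^{(i)}$ for $T_x$, $\hat T_x$ and $\phi(x)$ at $x=x^{(i)}$.

\begin{proposition}\label{prop:cert}
If $c_1$ is a small enough universal constant, then the following holds with overwhelming probability. The vectors $\phi^{(i)}$ are linearly independent, and there is $Z\in V$ with $Z(x^{(i)})=\eps_i$ for all $i$ and $|Z(x)|<1$ for all other $x\in X$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i), take $c=c_1/2$ and $m=2k$, and condition on exactly $k$ signs being positive. This event has probability at least $1/(2k+1)$, so Proposition~\ref{prop:cert} still applies with overwhelming probability. The $k$ points with positive sign are independent and uniform. The matrix $W=\Id-\mathcal L^\top Z$ satisfies $\tr(W\sigma(x))=1-Z(x)$, so it is a witness that vanishes exactly at these points. Every decomposition of a state $\rho$ with $\tr(W\rho)=0$ is supported on them. Linear independence then determines the weights.

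For (ii), consider the map $(x^{(i)},w_i)_{i\le k}\mapsto\sum_iw_i\sigma(x^{(i)})$ on $(X\times(0,\infty))^k$. It is real analytic, and its domain is connected and has dimension $kr>\dim V$. Its rank is maximal on an open set of full measure. There, the constant rank theorem shows that its fibers have positive dimension. So for almost every tuple of points there are positive weights $w_i$ and a finitely supported positive measure $\nu\ne\mu:=\sum_iw_i\delta_{x^{(i)}}$ with $\int\sigma\,d\nu=\int\sigma\,d\mu$. Adding a small positive multiple of $\nu-\mu$ to any mixture with positive weights gives a second decomposition of it.
\end{proof}

We now construct $Z$. For $I\subseteq[m]$, let $P_I$ be the orthogonal projection onto the span of the columns of all $T_i$ with $i\in I$, and let $Q_I=\Id-P_I$. We abbreviate $I\setminus\{i\}$ to $I-i$. Fix a constant $\eta\in(0,1/4]$. Call $I$ \emph{good} if, for every $i\in I$,
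\begin{equation}\label{eq:good}
\|P_{I-i}T_i\|\le\eta
\qquad\text{and}\qquad
|\hat T_i^\top P_{I-i}\,\phi^{(i)}|\le p^{-1/2}.
\end{equation}
This event does not depend on the signs.

\begin{proposition}\label{prop:good}
If $c_1$ is small enough in terms of $\eta$, then each fixed $I\subseteq[m]$ is good with overwhelming probability.
\end{proposition}

If $I$ is good, the columns of the $T_i$, $i\in I$, are linearly independent. Indeed, $\sum_iT_iv_i=0$ implies $T_iv_i=P_{I-i}T_iv_i$, so $|v_i|\le\eta|v_i|$. Whenever these columns are independent, let $Z_I$ be the unique vector in their span with
\begin{equation}\label{eq:interp}
T_i^\top Z_I=\eps_ie_1\qquad(i\in I),
\end{equation}
where $e_1$ is the first basis vector of $\R^r$. Thus $Z_I$ has value $\eps_i$ and zero gradient at $x^{(i)}$. Define the remainder
\[
Y_I=Z_I-\sum_{i\in I}\eps_i\phi^{(i)} .
\]
We will take $Z=Z_{[m]}$. The main estimate is the following.

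\begin{proposition}\label{prop:test}
Fix $\delta\in(0,1)$ and $A\ge1$. Suppose that $\eta$ is small enough in terms of $\delta$ and $A$, and that $c_1$ is small enough in terms of all three. Let $\Xi$ be a deterministic set of at most $e^{Ap}$ vectors in the unit ball of $V$. With overwhelming probability, $[m]$ is good and every $\xi\in\Xi$ satisfies:
\begin{enumerate}[label=(\alph*)]
\item $\ip{Y_{[m]}}{\xi}\le2\delta$;
\item $\sum_i\eps_i\ip{\phi^{(i)}}{\xi}\,\one\{|\ip{\phi^{(i)}}{\xi}|\le\eta\}\le2\delta$;
\item $\sum_i\eps_i\ip{\phi^{(i)}}{\xi}\le(A+2)/c_0$.
\end{enumerate}
\end{proposition}

\subsection{Operator Norm Bounds: Proof of Proposition~\ref{prop:good}}\label{sec:norm}

We use the following form of the Gram--Schmidt step. Suppose that $j\notin J$ and $\|P_JT_j\|\le\eta$. Then $S=T_j^\top Q_JT_j$ satisfies $\|S-\Id\|\le\eta^2$, and
\begin{equation}\label{eq:GS}
P_{J\cup\{j\}}-P_J=Q_JT_jS^{-1}T_j^\top Q_J,\qquad\|S^{-1}\|\le2 .
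\end{equation}

\paragraph{The first condition in \eqref{eq:good}.}
For $l\le m$, let
\[
B_l=\sum_{j<l}A_j^\top A_j,\qquad\text{where } A_j=T_j^\top Q_{[j-1]}T_l .
\]
We claim that $\|B_l\|\le\eta^2/2$ with overwhelming probability. Condition on $x^{(l)}$. Each column of $A_j$ has norm $h_u(x^{(j)})$, where $|u|\le1$ and $u$ is independent of $x^{(j)}$. By Lemma~\ref{lem:one}(b), with overwhelming probability $\|A_j\|^2\le\theta:=r\beta^2$ for all $j<l$.

Fix a unit vector $v\in\R^r$ and let $\zeta_j=\min(|A_jv|^2,\theta)$. By Lemma~\ref{lem:one}(a), the mean of $\zeta_j$ given the earlier points is at most $2r/D^2$. Since $e^t\le1+2t$ on $[0,1]$,
\[
\E\exp\Big(\sum_{j<l}\zeta_j/\theta\Big)\le\exp\Big(\frac{4rm}{\theta D^2}\Big)\le\exp(12c_1/\theta).
\]
For small $c_1$, the probability that $\sum_j\zeta_j>\eta^2/4$ is therefore at most $\exp(-\eta^2/(8\theta))$. As $1/\theta\ge(p/3)\log^6D$, we may take a union bound over a $(1/4)$-net of at most $9^r$ vectors $v$. The norm of $B_l$ is at most twice the maximum of its quadratic form on this net. This proves the claim.

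Suppose that the claimed bound holds for all $l$. If $\|P_{[j-1]}T_j\|\le\eta$ for all $j<l$, then summing \eqref{eq:GS} gives $T_l^\top P_{[l-1]}T_l\preceq2B_l$. By induction, $\|P_{[l-1]}T_l\|\le\eta$ for every $l$. The points are exchangeable, so the first condition in \eqref{eq:good} holds with overwhelming probability for each fixed $I$ and $i$.

\paragraph{The second condition in \eqref{eq:good}.}
Condition on $x^{(i)}=x$, and relabel the points so that $J:=I-i=[n]$. Let $\tau$ be a column of $\hat T_x$ and set $F=\ip{P_J\phi(x)}{\tau}$. Conjugation by the unitary $\bigotimes_s(2x_sx_s^*-\Id)$ preserves the law of $P_J$. It fixes $\phi(x)$ and sends $\tau$ to $-\tau$. Hence $\E F=0$.

For $j\in J$, let $F_j=\ip{P_{J-j}\phi(x)}{\tau}$, $u=Q_{J-j}\phi(x)$ and $u'=Q_{J-j}\tau$. All three are independent of $x^{(j)}$. Outside an event $\mathcal B_j$ of negligible probability, we have $\|P_{J-j}T_j\|\le\eta$, and $h_u(x^{(j)})$ and $h_{u'}(x^{(j)})$ are both at most $\beta$. In that case \eqref{eq:GS} gives
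\[
|F-F_j|\le2\beta\,h_u(x^{(j)})\le2\beta^2 .
\]
On $\mathcal B_j$ we still have $|F-F_j|\le1$.

Let $\mathcal F_j$ be generated by the first $j$ points of $J$. The Doob martingale of $F$ has differences
\[
M_j=\E[F-F_j\mid\mathcal F_j]-\E[F-F_j\mid\mathcal F_{j-1}].
\]
By Markov's inequality, with overwhelming probability both $\Pr[\mathcal B_j\mid\mathcal F_j]$ and $\Pr[\mathcal B_j\mid\mathcal F_{j-1}]$ are at most $\beta^2/D^2$ for all $j$. When this happens, $|M_j|\le6\beta^2$, and Lemma~\ref{lem:one}(a) gives
\[
\sum_j\E[M_j^2\mid\mathcal F_{j-1}]\le m(8r+1)\beta^2/D^2\le\beta^2 .
\]
By Fact~\ref{fact:freedman}, $|F|\le\beta\log D$ with overwhelming probability. This applies to every column $\tau$, and $\sqrt r\,\beta\log D\le p^{-1/2}$. Proposition~\ref{prop:good} follows. \qed

\subsection{High Probability Bounds on the Interpolant}\label{sec:bounds}

We first describe the effect of deleting a point. Let $I$ be good and $i\in I$. Put
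\[
Q=Q_{I-i},\qquad S=T_i^\top QT_i,\qquad \ell_i=QT_iS^{-1}e_1,\qquad g_i=T_i^\top Z_{I-i}.
\]
Since $T_j^\top Q=0$ for $j\in I-i$, checking \eqref{eq:interp} shows that
\begin{equation}\label{eq:loo}
Z_I=\sum_{j\in I}\eps_j\ell_j
\qquad\text{and}\qquad
Z_I=Z_{I-i}+QT_iS^{-1}(\eps_ie_1-g_i).
\end{equation}
The vectors $\ell_j$ do not depend on the signs. We write $\E_i$ for expectation over $x^{(i)}$ alone.

\begin{lemma}\label{lem:lagrange}
If $I$ is good, then $|\ell_i-\phi^{(i)}|\le2\eta$, and so $|\ell_i|\le 2$. Moreover, if $|\xi|\le1$ and $\xi$ does not depend on $x^{(i)}$, then
\[
\E_i\big[\one\{I\text{ good}\}\ip{\ell_i}{\xi}^2\big]\le C/D^2 .
\]
\end{lemma}

\begin{proof}
We have $\ell_i-\phi^{(i)}=QT_i(S^{-1}-\Id)e_1-P_{I-i}\phi^{(i)}$, which has norm at most $2\eta^2+\eta\le2\eta$.

Write $S^{-1}e_1=(\alpha,b)$ with $|\alpha|\le2$ and $b\in\R^{r-1}$. Let $\hat S\succeq\Id/2$ be the lower right block of $S$. The last $r-1$ coordinates of the equation $S(\alpha,b)=e_1$ read $\hat Sb=\alpha\,\hat T_i^\top P_{I-i}\phi^{(i)}$. So \eqref{eq:good} gives $|b|\le4p^{-1/2}$, and
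\[
|\ip{\ell_i}{\xi}|\le2|\ip{\phi^{(i)}}{Q\xi}|+4p^{-1/2}h_{Q\xi}(x^{(i)}).
\]
Now apply Lemma~\ref{lem:one}(a) to $Q\xi$, which does not depend on $x^{(i)}$.
\end{proof}

The next two proofs use integration by parts in the signs. Let $y=\sum_i\eps_iw_i$, where the vectors $w_i$ do not depend on the signs, and let $\Psi$ be a locally Lipschitz vector field. Averaging over one sign at a time gives
\begin{equation}\label{eq:ibp}
\E_\eps\ip{y}{\Psi(y)}=\sum_i\E_\eps\,\frac12\int_{-1}^1H_{i,s}\,ds,
\end{equation}
where
\[
H_{i,s}=\frac{d}{ds}\ip{w_i}{\Psi(y_{i,s})},\qquad y_{i,s}=y+(s-\eps_i)w_i .
\]

Our first application shows that the interpolant has a small value and gradient at a fresh point.

\begin{lemma}\label{lem:fresh}
Let $c_1$ be small enough in terms of $\eta$. For fixed $I$ and $i\in I$, with overwhelming probability $I-i$ is good and $|T_i^\top Z_{I-i}|\le\eta$.
\end{lemma}

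\begin{proof}
Let $x$ be one more independent uniform point and put $z_I=T_x^\top Z_I$. Set $\lambda=\min(p,\log^2D)$, so that $e^{-\Omega(\lambda)}$ is negligible. Define
\[
\chi(z)=\exp\big(-\lambda(\eta^2-|z|^2)_+\big),
\qquad
a_n=\E\big[\one\{[n]\text{ good}\}\,\chi(z_{[n]})\,|z_{[n]}|^2\big].
\]
As $\chi(z)=1$ for $|z|\ge\eta$, we have
\begin{equation}\label{eq:markov}
\Pr\big[[n]\text{ good and }|z_{[n]}|>t\big]\le a_n/t^2\qquad(t\ge\eta).
\end{equation}
By exchangeability and Proposition~\ref{prop:good}, it suffices to show that $a_n$ is negligible for $n\le m$.

Let $I=[n]$. On the event that $I$ is good, apply \eqref{eq:ibp} with $\Psi(z)=\chi(z)z$ and $w_i=T_x^\top\ell_i$. For almost every $s$,
\[
H_{i,s}=\chi(y_{i,s})\Big(|w_i|^2+2\lambda\,\one\{|y_{i,s}|<\eta\}\ip{w_i}{y_{i,s}}^2\Big)\le2\lambda|w_i|^2\le8\lambda .
\]
We bound $\E[\one\{I\text{ good}\}H_{i,s}]$ by considering three cases.

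First, suppose that $I-i$ is not good or that $\|T_i^\top QT_x\|>\sqrt r\,\beta$. By Proposition~\ref{prop:good} and Lemma~\ref{lem:one}(b), this case contributes a negligible amount.

Second, suppose that $I-i$ is good and $|g_i|>\sqrt\lambda$. This event does not involve $x$, and by \eqref{eq:markov} it has probability at most $a_{n-1}/\lambda$. By Lemma~\ref{lem:one}(a), the mean of $|w_i|^2$ over $x$ is at most $8r/D^2$. So this case contributes at most $16r\,a_{n-1}/D^2$.

In the remaining case, write $z'=z_{I-i}$. By \eqref{eq:loo},
\[
|y_{i,s}-z'|=|T_x^\top QT_iS^{-1}(se_1-g_i)|\le2\sqrt r\,\beta\,(1+\sqrt\lambda)\le1/\lambda .
\]
The function $\log\chi$ is $\lambda$-Lipschitz, so $\chi(y_{i,s})\le e\chi(z')$. Also, $|y_{i,s}|<\eta$ forces $|z'|\le1$. If $v$ is a unit vector parallel to $z'$, it follows that
\[
H_{i,s}\le C\chi(z')\big(|w_i|^2+\lambda\ip{w_i}{v}^2\big).
\]
None of $x$, $z'$ and $v$ depends on $x^{(i)}$. Apply Lemma~\ref{lem:lagrange} to each column of $T_x$ and to $T_xv$. The contribution of this case is then at most
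\[
\frac{C(r+\lambda)}{D^2}\,\E\big[\one\{I-i\text{ good}\}\chi(z')\big]
\le\frac{Cp}{D^2}\Big(\frac{4a_{n-1}}{\eta^2}+e^{-3\lambda\eta^2/4}\Big),
\]
where we split according to whether $|z'|\ge\eta/2$.

Summing over $i$ gives $a_n\le Cc_1\eta^{-2}a_{n-1}$ plus a negligible term. Choose $c_1$ so that the coefficient is at most $1/2$. Since $a_0=0$, every $a_n$ is negligible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
Let $\Lambda=(A+1)/\delta$ and $\lambda=\Lambda p$, and require $\eta\le(c_0/\Lambda)^3$. Then $\lambda\min(\eta,h)\le c_0\,p\,h^{2/3}$ for all $h\ge0$. By Lemma~\ref{lem:one}(c),
\begin{equation}\label{eq:mgf}
\E\exp\big(16\lambda\min(\eta,h_u(x))\big)\le C\qquad(|u|\le1).
\end{equation}

\emph{Part (a).} For $y\in V$ and $\xi\in\Xi$, define
\[
\pi_y(\xi)=\frac{e^{\lambda\ip{y}{\xi}}}{e^{2\lambda\delta}+\sum_{\xi'\in\Xi}e^{\lambda\ip{y}{\xi'}}},
\qquad
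\Psi(y)=\sum_{\xi\in\Xi}\pi_y(\xi)\,\xi .
\]
We make $\pi_y$ a probability measure by assigning the remaining mass to an extra symbol $\ast$. If $\ip{y}{\xi}>2\delta$ for some $\xi\in\Xi$, then $\pi_y(\Xi)\ge1/2$. It therefore suffices to show that
\[
a_n=\E\big[\one\{[n]\text{ good}\}\,\pi_{Y_{[n]}}(\Xi)\big]
\]
is negligible for $n\le m$. Note that $a_0\le|\Xi|e^{-2\lambda\delta}\le e^{-p}$. Also, $te^{-\lambda t}\le1$ for $t\ge0$, so $\pi_y(\xi)(\delta-\ip{y}{\xi})\le e^{-\lambda\delta}$. Summing over $\xi$ gives
\begin{equation}\label{eq:lower}
\delta\,\pi_y(\Xi)\le\ip{y}{\Psi(y)}+e^{-p}.
\end{equation}

Let $I=[n]$. On the event that $I$ is good, apply \eqref{eq:ibp} with $w_i=\ell_i-\phi^{(i)}$, so that $y=Y_I$ and $|w_i|\le1$. Differentiating the weights gives
\[
H_{i,s}=\lambda\sum_{\xi\in\Xi}\pi_{y_{i,s}}(\xi)\ip{w_i}{\xi}^2-\lambda\ip{w_i}{\Psi(y_{i,s})}^2\le\lambda .
\]
By Lemma~\ref{lem:fresh}, at a negligible cost we may assume that $I-i$ is good and $|g_i|\le\eta$. Write $Y'=Y_{I-i}$. By \eqref{eq:loo},
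\[
y_{i,s}-Y'=s(\ell_i-\phi^{(i)})-QT_iS^{-1}g_i .
\]
This vector has norm at most $4\eta$. Its inner product with $\xi$ is also at most $h_\xi(x^{(i)})+3h_{Q\xi}(x^{(i)})$ in absolute value. Hence
\[
|\ip{y_{i,s}-Y'}{\xi}|\le\Delta_\xi:=4\min\Big(\eta,\ \max\big(h_\xi(x^{(i)}),h_{Q\xi}(x^{(i)})\big)\Big).
\]
Set $\Delta_\ast=0$. With $\xi'$ ranging over $\Xi\cup\{\ast\}$, Jensen's inequality gives
\begin{equation}\label{eq:compare}
\pi_{y_{i,s}}(\xi)\le\frac{\pi_{Y'}(\xi)e^{\lambda\Delta_\xi}}{\sum_{\xi'}\pi_{Y'}(\xi')e^{-\lambda\Delta_{\xi'}}}
\le\sum_{\xi'}\pi_{Y'}(\xi)\pi_{Y'}(\xi')\,e^{\lambda(\Delta_\xi+\Delta_{\xi'})}.
\end{equation}
The weights $\pi_{Y'}$ do not depend on $x^{(i)}$. We claim that, for each pair $\xi,\xi'$,
\begin{equation}\label{eq:pair}
\E_i\Big[\one\{I\text{ good}\}\ip{w_i}{\xi}^2e^{\lambda(\Delta_\xi+\Delta_{\xi'})}\Big]\le C/D^2 .
\end{equation}
Where $\Delta_\xi$ and $\Delta_{\xi'}$ are both at most $4\beta$, the exponential is at most $2$, and we use Lemmas~\ref{lem:lagrange} and~\ref{lem:one}(a). The complementary event has negligible probability by Lemma~\ref{lem:one}(b). The exponential has bounded second moment by \eqref{eq:mgf}. So by Cauchy--Schwarz this event contributes a negligible amount, which proves \eqref{eq:pair}.

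Combining \eqref{eq:ibp}, \eqref{eq:lower}, \eqref{eq:compare} and \eqref{eq:pair}, we get, up to a negligible additive term,
\[
\delta a_n\le\frac{C\lambda n}{D^2}\,a_{n-1}\le C\Lambda c_1\,a_{n-1}.
\]
Choosing $c_1$ with $C\Lambda c_1\le\delta/2$ proves (a).

\emph{Parts (b) and (c).} Let $\zeta=\ip{\phi(x)}{\xi}\one\{|\ip{\phi(x)}{\xi}|\le\eta\}$ for uniform $x$, so that $|\zeta|\le\min(\eta,h_\xi(x))$. Splitting according to whether $h_\xi(x)\le\beta$, exactly as above, gives
\[
\E\cosh(\lambda\zeta)\le1+\lambda^2\,\E[\zeta^2e^{\lambda|\zeta|}]\le1+C\lambda^2/D^2 .
\]
So the sum in (b) exceeds $2\delta$ with probability at most $\exp(-2\lambda\delta+C\Lambda^2c_1p)$. For small $c_1$ this is at most $e^{-(A+1)p}$.

Inequality \eqref{eq:mgf} also holds with $(\lambda,\eta)$ replaced by $(c_0p,1)$. The same calculation then shows that the sum in (c) exceeds $(A+2)/c_0$ with probability at most $\exp(-(A+2)p+Cc_1p)\le e^{-(A+1)p}$. A union bound over $\Xi$ proves both parts.
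\end{proof}

\subsection{Cover Argument: Completing the Proof}\label{sec:cover}

It remains to prove Proposition~\ref{prop:cert}. We will show that $Z$ has bounded third derivatives, and that at each point it is close to a sum of boundedly many terms $\eps_j\kappa(x,x^{(j)})$.

For $0<\mu\le1$, let $\mathcal C_\mu\subset X$ be the product of $N$ copies of a $\mu$-net of the unit sphere of $\C^d$, with $|\mathcal C_\mu|\le(3/\mu)^{2dN}$. If $a,a'$ are unit vectors with $|a-a'|\le\mu$, then $aa^*-a'a'^*=t(bb^*-b'b'^*)$ for some unit vectors $b,b'$ and some $0\le t\le\mu$. Changing one party at a time, we see that each $x\in X$ has a \emph{rounding} $y\in\mathcal C_\mu$ with
\begin{equation}\label{eq:round}
|f(x)-f(y)|\le2N\mu\|f\|_\infty\qquad\text{for all }f\in V .
\end{equation}

By a \emph{geodesic} we mean a curve $x(t)$ with components $\cos(\theta_st)x_s+\sin(\theta_st)v_s$. Here $v_s$ is a unit vector with $v_s^*x_s=0$, and the numbers $\theta_s\ge0$ satisfy $\sum_s\theta_s^2=1$. By \eqref{eq:kernel}, $\kappa(x(t),x(t'))=\psi(t-t')$, where
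\[
\psi(t)=\prod_{s=1}^N\Big(\frac{d-1}{2d}+\frac{d+1}{2d}\cos2\theta_st\Big).
\]
This is the characteristic function of $\Omega=2\sum_s\theta_s\omega_s$, for independent symmetric variables $\omega_s\in\{0,\pm1\}$. We have $\E\Omega^2=2(d+1)/d\in[2,3]$, and comparison with Gaussian moments gives $\E\Omega^6\le15\cdot2^6<31^2$. Consequently,
\begin{equation}\label{eq:psi}
\Big|\frac{d^3}{dt^3}\phi(x(t))\Big|\le31,
\qquad
1-\tfrac32t^2\le\psi(t)\le1-t^2+6|t|^3 .
\end{equation}

\begin{lemma}\label{lem:net}
There are a universal $A_0$ and a set $\Xi_0$ of at most $e^{A_0p}$ vectors in the unit ball of $V$ with the following property. For every $f\in V$, both $\|f\|_\infty$ and the absolute third derivative of $f$ along any geodesic are at most $C\max_{\xi\in\Xi_0}\ip{f}{\xi}$.
\end{lemma}

\begin{proof}
Let $\mu=N^{-7}/16$ and $\tau=N^{-2}$. Let $\Xi_0$ consist of the vectors $\pm\phi(y)$ with $y\in\mathcal C_\mu$, together with all vectors $\pm\xi/32$ such that $|\xi|\le32$ and
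\begin{equation}\label{eq:diff}
\xi=\tau^{-3}\big(\phi(y_3)-3\phi(y_2)+3\phi(y_1)-\phi(y_0)\big),\qquad y_0,\dots,y_3\in\mathcal C_\mu .
\end{equation}
Then $\log|\Xi_0|=O(dN\log N)$. By \eqref{eq:round}, $\|f\|_\infty\le2\max_{y\in\mathcal C_\mu}|f(y)|$, which is the first assertion.

Given a geodesic and a time $t$, let $y_j$ be the rounding of $x(t+j\tau)$ and define $\xi$ by \eqref{eq:diff}. Let $\xi^\circ$ be the same expression before rounding. It is a weighted average of the third derivative of $\phi(x(\cdot))$ over $[t,t+3\tau]$, so $|\xi^\circ|\le31$. By \eqref{eq:round}, $|\ip{f}{\xi-\xi^\circ}|\le\|f\|_\infty\le|f|$ for all $f$. In particular $|\xi|\le32$.

The function $f(x(\cdot))$ is a trigonometric sum with frequencies at most $2\sum_s\theta_s\le2\sqrt N$ in absolute value. By Bernstein's inequality, its fourth derivative is bounded by $16N^2\|f\|_\infty$. So its third derivative at $t$ differs from $\ip{f}{\xi^\circ}$ by at most $48\|f\|_\infty$, and from $\ip{f}{\xi}$ by at most $49\|f\|_\infty$.
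\end{proof}

The next lemma controls the heavy summands.

\begin{lemma}\label{lem:heavy}
Fix an integer $n_0$ and a constant $\delta>0$. With overwhelming probability,
\[
\sum_{j\in J}|\kappa(x,x^{(j)})|^{2/3}\le1+\delta
\qquad\text{for all $x\in X$ and all $J\subseteq[m]$ with $|J|\le n_0$.}
\]
\end{lemma}

\begin{proof}
Let $\gamma=\delta/(2n_0)$. If at most $n_0$ unit vectors $u_j$ have pairwise inner products bounded by $\gamma$ in absolute value, then their Gram matrix has norm at most $1+\delta/2$. So $\sum_j|\ip{u}{u_j}|^2\le1+\delta/2$ for every unit vector $u$.

If $N\ge3$, divide the parties into three groups of size at least $N/5$. This factors $\kappa$ as $\kappa_1\kappa_2\kappa_3$, where each factor is an inner product of unit vectors. By Lemma~\ref{lem:one}(d), with overwhelming probability $|\kappa_a(x^{(i)},x^{(j)})|\le\gamma$ for all $a$ and all $i\ne j$. Then $\sum_{j\in J}\kappa_a(x,x^{(j)})^2\le1+\delta/2$ for each $a$, and H\"older's inequality gives the result.

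If $N=2$, then $d=\sqrt D$ is large. With overwhelming probability $|(x_s^{(i)})^*x_s^{(j)}|\le\gamma$ for $s=1,2$ and all $i\ne j$. Each factor in \eqref{eq:kernel} is at most $\max(|x_s^*y_s|^2,1/d)$ in absolute value. Therefore
\[
|\kappa(x,y)|^{2/3}\le|\kappa(x,y)|^{1/2}\le|x_1^*y_1|\,|x_2^*y_2|+d^{-1/2}.
\]
By Cauchy--Schwarz, the sum in question is at most $1+\delta/2+n_0d^{-1/2}\le1+\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cert}]
Let $\delta\in(0,1/8)$ be a universal constant, to be fixed at the end. Choose $\eta$ and then $c_1$ so that Proposition~\ref{prop:test} applies both to $\Xi_0$, with $A=A_0$, and to the set $\{\pm\phi(y):y\in\mathcal C_{\delta/N}\}$, with a value of $A$ depending only on $\delta$. Let $n_0=\lceil2\eta^{-2/3}\rceil$. With overwhelming probability, the conclusions of both applications and of Lemma~\ref{lem:heavy} hold. We assume this from now on. Then $[m]$ is good, so the $\phi^{(i)}$ are independent and $Z=Z_{[m]}$ satisfies \eqref{eq:interp}.

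Parts (a) and (c) of Proposition~\ref{prop:test} give $\max_{\xi\in\Xi_0}\ip{Z}{\xi}\le2+(A_0+2)/c_0$. By Lemma~\ref{lem:net}, $Z$ and its third derivatives along geodesics are bounded by $C$. This constant, like each $C$ below, does not depend on $\delta$.

\medskip\noindent\emph{Heavy and light summands.}
Let $x\in X$, let $y\in\mathcal C_{\delta/N}$ be its rounding, and put
\[
J(x)=\{j:|\kappa(y,x^{(j)})|>\eta\},
\qquad
f=Z-\sum_{j\in J(x)}\eps_j\phi^{(j)} .
\]
We have $|J(x)|<n_0$, since $n_0$ such indices would violate Lemma~\ref{lem:heavy}. The same lemma now gives $\|f\|_\infty\le\|Z\|_\infty+2\le C$. Parts (a) and (b) of Proposition~\ref{prop:test} give $|f(y)|\le4\delta$. So by \eqref{eq:round},
\begin{equation}\label{eq:decomp}
\Big|Z(x)-\sum_{j\in J(x)}\eps_j\kappa(x,x^{(j)})\Big|\le C\delta .
\end{equation}
Again by \eqref{eq:round}, $J(x)$ contains every $j$ with $|\kappa(x,x^{(j)})|\ge1/2$.

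\medskip\noindent\emph{Near a data point.}
Let $x(t)$ be a geodesic with $x(0)=x^{(i)}$, and let $R(t)=Z(x(t))-\eps_i\psi(t)$. The derivative of $\phi(x(t))$ at $0$ lies in the range of $\hat T_i$, so \eqref{eq:interp} gives $R(0)=R'(0)=0$. Moreover $|R'''|\le C$.

For $0\le t\le1/2$, \eqref{eq:psi} gives $\psi(t)\ge1/2$, so $i\in J(x(t))$. By \eqref{eq:decomp} and Lemma~\ref{lem:heavy},
\[
|R(t)|\le C\delta+\big(1+\delta-\psi(t)^{2/3}\big)^{3/2}\le C(\delta+t^3).
\]
Taylor's formula at $t=\delta^{1/3}$ now shows that $|R''(0)|\le C\delta^{1/3}$. A second use of Taylor's formula, together with \eqref{eq:psi}, yields
\[
|Z(x(t))|\le\psi(t)+|R(t)|\le1-t^2+C(\delta^{1/3}+t)\,t^2,\qquad0\le t\le1/2 .
\]
Hence there is a universal $t_0\in(0,1/2]$ such that, for all small enough $\delta$, we have $|Z(x(t))|<1$ whenever $0<t\le t_0$.

This covers every $x\ne x^{(i)}$ with $|\kappa(x,x^{(i)})|\ge e^{-t_0^2}$. To see this, note that each factor in \eqref{eq:kernel} then has absolute value above $1/2$, and so is positive. Let $\alpha_s\in[0,\pi/2]$ be the angle between the lines $x_s$ and $x_s^{(i)}$. The $s$-th factor is at most $\cos^2\alpha_s\le e^{-\alpha_s^2}$. Thus $t=(\sum_s\alpha_s^2)^{1/2}\le t_0$, and a geodesic from $x^{(i)}$ reaches $x$ at time $t$.

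\medskip\noindent\emph{Away from the data points.}
Finally, suppose that $|\kappa(x,x^{(j)})|<e^{-t_0^2}$ for all $j$. By \eqref{eq:decomp} and Lemma~\ref{lem:heavy},
\[
|Z(x)|\le C\delta+e^{-t_0^2/3}\sum_{j\in J(x)}|\kappa(x,x^{(j)})|^{2/3}\le C\delta+(1+\delta)e^{-t_0^2/3}.
\]
Since $t_0$ does not depend on $\delta$, this is less than $1$ for a small enough universal $\delta$. This proves Proposition~\ref{prop:cert}, and with it Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{TBSR13}

\bibitem[AS10]{AS10}
E.~Alfsen and F.~Shultz.
Unique decompositions, faces, and automorphisms of separable states.
\emph{J. Math. Phys.} 51, 2010. arXiv:0906.1761.

\bibitem[CF14]{CF14}
E.~J. Cand\`es and C.~Fernandez-Granda.
Towards a mathematical theory of super-resolution.
\emph{Comm. Pure Appl. Math.} 67:906--956, 2014.

\bibitem[CD15]{CD15}
L.~Chen and D.~\v{Z}. Djokovi\'c.
Boundary of the set of separable states.
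\emph{Proc. R. Soc. A} 471, 2015. arXiv:1404.0738.

\bibitem[Fre75]{Fre75}
D.~A. Freedman.
On tail probabilities for martingales.
\emph{Ann. Probab.} 3:100--118, 1975.

\bibitem[HK14a]{HK14a}
K.-C. Ha and S.-H. Kye.
Separable states with unique decompositions.
\emph{Comm. Math. Phys.} 328:131--153, 2014.

\bibitem[HK14b]{HK14b}
K.-C. Ha and S.-H. Kye.
Multi-partite separable states with unique decompositions and construction of three qubit entanglement with positive partial transpose.
arXiv:1402.5813, 2014.

\bibitem[KD22]{KD22}
D.~M. Kane and I.~Diakonikolas.
A nearly tight bound for fitting an ellipsoid to Gaussian random points.
arXiv preprint, December 2022.

\bibitem[Kye18]{Kye18}
S.-H. Kye.
Three qubit separable states of length ten with unique decompositions.
arXiv:1807.06223, 2018.

\bibitem[LPST22]{LPST22}
Q.~Li, A.~Prater, L.~Shen, and G.~Tang.
A super-resolution framework for tensor decomposition.
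\emph{Information and Inference} 11, 2022.

\bibitem[Tal11]{Tal11}
M.~Talagrand.
\emph{Mean Field Models for Spin Glasses, Volume I}.
Springer, 2011.

\bibitem[TBSR13]{TBSR13}
G.~Tang, B.~N. Bhaskar, P.~Shah, and B.~Recht.
Compressed sensing off the grid.
\emph{IEEE Trans. Inform. Theory} 59:7465--7490, 2013.

\end{thebibliography}

\end{document}
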